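\documentclass[twoside,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lema}{Lemma}[section]
\newtheorem{Teo}[Lema]{Theorem}
\newtheorem{Def}[Lema]{Definition}
\newtheorem{Cor}[Lema]{Corollary}
\newtheorem{Rem}[Lema]{Remark}

\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\PMCG}{\mathrm{PMCG}}
\newcommand{\Ends}{\mathrm{Ends}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Embeddings between mapping class groups\\ of infinite-genus surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the mapping class group of the Loch Ness monster $L$ contains a closed copy of the mapping class group of every orientable surface, and we characterize all its closed subgroups. For pure mapping class groups, $L$ is the only target with exotic embeddings: if $S$ is noncompact and has no planar ends, and $\Sigma$ is any surface other than $L$, then every injective homomorphism $\PMCG(S)\to\PMCG(\Sigma)$ is induced by a homeomorphism. Continuity is not assumed. Hence $\PMCG(S)$ is co-Hopfian exactly when $S$ is not $L$. When $S$ has countably many ends we also settle the co-Hopfian problem for the full mapping class group.
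\end{abstract}

\section{Introduction}

Let $S$ be a connected orientable surface without boundary. We write $\MCG^*(S)$ for its extended mapping class group, and $\MCG(S)\supset\PMCG(S)\supset\MCG_c(S)$ for the subgroups of orientation-preserving, pure and compactly supported classes. A homomorphism from a subgroup of $\MCG^*(S)$ to $\MCG^*(\Sigma)$ is \emph{induced by a homeomorphism} if it has the form $f\mapsto\varphi f\varphi^{-1}$ for a homeomorphism $\varphi:S\to\Sigma$. When $S$ has finite type and genus at least three, $\MCG(S)$ is \emph{co-Hopfian}, that is, all its injective endomorphisms are onto \cite{IM}. For surfaces of infinite type, the Alexander method of Hern\'andez Hern\'andez, Morales and Valdez \cite{HMV} led to the theorem that all isomorphisms are induced by homeomorphisms, see \cite{BDR}, \cite{HMV2}. Which of these groups embed in one another, and which are co-Hopfian, is much less clear, see \cite[Problem 4.5]{AIM} and \cite[Question 5.2]{AV}.

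In this article we answer both questions for the pure mapping class groups of \emph{all} noncompact surfaces without planar ends. Denote by $L$ the \emph{Loch Ness monster}, the surface with infinite genus and one end.

\begin{Teo}\label{Pure}
Let $S$ be a noncompact surface without planar ends and $\Sigma$ any surface not homeomorphic to $L$. Every homomorphism $\PMCG(S)\to\PMCG(\Sigma)$ is either trivial on $\MCG_c(S)$ or induced by a homeomorphism.
\end{Teo}

The excluded target behaves in the opposite way. Call a Polish group \emph{locally orderable} if it has an open subgroup isomorphic, as a topological group, to a closed subgroup of $\mathrm{Aut}(\mathbb{Q},<)$.

\begin{Teo}\label{Universal}
For a surface $\Sigma$ the following are equivalent:
\begin{enumerate}
\item $\Sigma$ has infinite genus and a self-similar\footnote{See \S\ref{Prelim}. Examples are $L$ and the surface with a Cantor set of ends, all nonplanar.} space of ends.
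\item Up to topological isomorphism, the closed subgroups of $\MCG(\Sigma)$ are exactly the locally orderable Polish groups.
\item $\MCG(\Sigma)$ contains a closed copy of $\MCG^*(S)$ for every surface $S$.
\item $\MCG(L)$ embeds in $\MCG^*(\Sigma)$ as an abstract group.
\end{enumerate}
\end{Teo}

These two behaviours also account for the full mapping class group when the target has countably many ends. Following \cite{ADSTVW}, a subgroup of $\MCG^*(S)$ is \emph{large} if it contains the closure of $\MCG_c(S)$.

\begin{Teo}\label{Countable}
Let $S$ be a noncompact surface without planar ends and $G<\MCG^*(S)$ a large subgroup. Let $\Sigma$ be a surface with at most countably many ends that does not satisfy condition (1) above. Every homomorphism $G\to\MCG^*(\Sigma)$ is either trivial on $\MCG_c(S)$ or induced by a homeomorphism.
\end{Teo}

\begin{Cor}\label{CoHopf}
Let $S$ be a noncompact surface without planar ends.
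\begin{enumerate}
\item $\PMCG(S)$ embeds in $\PMCG(\Sigma)$ if and only if $\Sigma$ is homeomorphic to $S$ or to $L$. It is co-Hopfian if and only if $S$ is not homeomorphic to $L$.
\item If $S$ has countably many ends, then $\MCG(S)$ is co-Hopfian if and only if at least two ends have maximal Cantor--Bendixson rank.
\end{enumerate}
\end{Cor}

For instance, the mapping class group of the surface with $n<\infty$ ends, all nonplanar, is co-Hopfian precisely when $n\geq2$. We know of no earlier co-Hopfian example in infinite genus. The case $n=1$ is recorded as an open question in \cite{Dickmann}.

The closest earlier results are the following. Aramayona, Leininger and McLeay \cite{ALM} constructed big mapping class groups, both full and pure, that are not co-Hopfian. Their surfaces have planar ends, and their examples show that our hypothesis on $S$ cannot be dropped. They also proved rigidity for continuous injections that send Dehn twists to Dehn twists. Aramayona, De Pool, Skipper, Tao, Vlamis and Wu \cite{ADSTVW} proved rigidity for continuous epimorphisms. Theorem \ref{Pure} assumes neither continuity, nor surjectivity, nor anything about twists; its proof ends by applying one of their results (Theorem \ref{Known}(2) below). The first alternative in Theorem \ref{Pure} is needed, since $\PMCG(S)$ maps onto $\mathbb{Z}$ if $S$ has at least two nonplanar ends \cite{ArPV}. Aougab, Patel and Vlamis \cite{APV} showed that every \emph{countable} group embeds in $\MCG(\Sigma)$ when $\Sigma$ is self-similar and has no planar ends, see also \cite{KS}. Like theirs, our construction thickens a graph on which the group acts, an idea found in \cite{Allcock}. The use of finite subgroups as an obstruction also appears in \cite{APV}.

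We do not decide the co-Hopfian problem for $\MCG(S)$ for all surfaces with uncountably many ends. Theorems \ref{Universal} and \ref{Clopen} cover those that are self-similar and those that have a nontrivial invariant clopen set of ends.

\medskip
\textbf{Reader's guide}. Notation and quoted results are collected in \S\ref{Prelim}. In \S\ref{Cont} we show that abstract homomorphisms are continuous on $\MCG_c(S)$ and cannot fix a curve. Theorem \ref{Universal} is proved in \S\ref{Univ}, and the remaining statements in \S\ref{Rigid}. The proofs of two technical lemmas are deferred to the appendix.

\section{Preliminaries}\label{Prelim}

Surfaces are connected, orientable, second countable and have empty boundary, while subsurfaces may have boundary. Curves are simple, closed and essential, and we often confuse curves, subsurfaces and homeomorphisms with their isotopy classes. We use the standard material of \cite{FM} freely.

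A surface is determined by its genus and by its space of ends together with the closed subset of nonplanar ends \cite{Richards}. All homeomorphisms between sets of ends are required to preserve planarity and nonplanarity. A space of ends $E$ is \emph{self-similar} if, in every partition of $E$ into finitely many clopen sets, some part contains a clopen copy of $E$, see \cite{MR}.

\begin{Rem}\label{Shift}
If a clopen set $B\subset E$ has a sequence of pairwise disjoint clopen copies in $E\setminus B$ that converges to a point, then $E\cong E\setminus B$. Indeed, send $B$ to the first copy and each copy to the next one.
\end{Rem}

For a compact subsurface $Y\subset\Sigma$, let $\cU(Y)$ be the group of classes with a representative that is the identity on $Y$. These are open subgroups of countable index in the Polish group $\MCG^*(\Sigma)$, and they form a neighbourhood basis of the identity. If $\Sigma$ has infinite type, the Alexander method \cite{HMV} says that a class fixing every curve is trivial, and the stabilizers of finite sets of curves form another neighbourhood basis, see \cite{AV}.

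\begin{Def}
A \emph{piece} is a compact connected subsurface of positive genus, no boundary component of which bounds a disc. It is \emph{principal} if each complementary component has noncompact closure and connected boundary. A \emph{handle} is a piece of genus at least three with connected boundary.
\end{Def}

Every surface of infinite genus is exhausted by principal pieces. Given pieces $Y_1,\dots,Y_r$, fill each one with finitely many curves and put all these curves in minimal position. A regular neighbourhood of their union, with all complementary discs added, is the \emph{span} $W$ of the pieces. Its isotopy class depends only on those of the $Y_i$, and each $Y_i$ can be isotoped into it. Moreover, $|\chi(W)|$ is at most the number of intersection points. The next lemma is proved in the appendix.

\begin{Lema}\label{Span}
If $W$ is the span of $Y_1,\dots,Y_r$, then $\cU(Y_1)\cap\dots\cap\cU(Y_r)=\cU(W)$.
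\end{Lema}

Unless stated otherwise, $S$ is from now on a noncompact surface without planar ends, $\Gamma=\MCG_c(S)$, and $\bG$ is the closure of $\Gamma$. For $U\subset S$, let $\Gamma(U)$ be the group of classes supported in a compact subset of $U$. The groups $\Gamma(S\setminus K)=\Gamma\cap\cU(K)$, for $K$ a principal piece, form a neighbourhood basis of the identity in $\Gamma$. If $V$ is a handle, then $\Gamma(V)$ is finitely generated, perfect, and normally generated by any nonseparating Dehn twist. The group $\Gamma$ is perfect as well.

\begin{Rem}\label{NoNormal}
Let $U$ be $S$, or the complement of a nonseparating curve, or an unbounded component of the complement of a compact subsurface. Then $U$ has infinite genus, so $\Gamma(U)$ is generated by the twists about curves that do not separate $U$. These twists are all conjugate in $\Gamma(U)$, and every open subgroup contains one. Hence $\Gamma(U)$ has no proper open normal subgroup. In particular, if it acts on a finite set with open stabilizers, it acts trivially.
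\end{Rem}

We quote four results.

\begin{Teo}\label{Known}
\begin{enumerate}
\item {\rm\cite[Theorem 3.2]{ADSTVW}} The group $\Gamma$ is generated by the twists $T_a$, $a\in\cA$, where $\cA$ is a family of nonseparating curves such that $i(a,b)\leq1$ for all $a,b\in\cA$ and every curve meets only finitely many members of $\cA$.
\item {\rm\cite[Theorem 4.1]{ADSTVW}} Let $\Sigma$ be noncompact without planar ends, and let $\rho:\bG\to\overline{\MCG_c(\Sigma)}$ be a continuous homomorphism with $\rho(\Gamma)\subset\MCG_c(\Sigma)$. If $\rho(\bG)$ fixes no curve and no essential simple proper arc, then $\rho$ is induced by a homeomorphism.
\item {\rm\cite{ACCL}} If $\Sigma$ has infinite type, every finite subgroup of $\MCG(\Sigma)$ is realized by isometries of a complete hyperbolic metric for which $\Sigma$ is exhausted by finite-area subsurfaces with geodesic boundary.
\item {\rm\cite{ArPV}} The quotient $\PMCG(S)/\bG$ is abelian.
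\end{enumerate}
\end{Teo}

We fix a family $\cA$ as in (1). All but finitely many of its members can be isotoped off any given compact set.

\section{Continuity and finite subgroups}\label{Cont}

The proof of the first lemma adapts the diagonal argument of Dixon, Neumann and Thomas \cite{DNT}.

\begin{Lema}\label{Index}
Every subgroup $H<\bG$ of countable index contains $\Gamma(S\setminus K)$ for some principal piece $K$. Consequently, if $G$ is large, every homomorphism $G\to\MCG^*(\Sigma)$ restricts to a continuous homomorphism $\Gamma\to\MCG(\Sigma)$.
\end{Lema}
\begin{proof}
Suppose that there is no such $K$. Then we can choose inductively pairwise disjoint handles $V_k$, leaving every compact set, and nonseparating curves $a_k\subset V_k$ with $T_{a_k}\notin H$. The full product $\Pi=\prod_k\Gamma(V_k)$ is a subgroup of $\bG$. Partition the indices into infinitely many infinite sets, and write accordingly $\Pi=\prod_n\Pi_n$.

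List the left cosets of $H\cap\Pi$ in $\Pi$ as $C_1,C_2,\dots$, allowing repetitions. If no $C_n$ projected onto $\Pi_n$, we could choose $f_n\in\Pi_n$ outside the projection of $C_n$, and $(f_n)_n$ would lie in no coset. So $H\cap\Pi$ projects onto some $\Pi_n$. Then $N=H\cap\Pi_n$ is normal in $\Pi_n$, and it has countable index.

Two of the uncountably many elements $\prod T_{a_k}^{\epsilon_k}\in\Pi_n$, with $\epsilon_k\in\{0,1\}$, agree modulo $N$. Hence $N$ contains an element $z$ with some coordinate equal to $T_{a_k}^{\pm1}$. Since $[z,\Gamma(V_k)]\subset N$, the twist $T_{a_k}$ is central in $\Gamma(V_k)/(N\cap\Gamma(V_k))$. This quotient is perfect and normally generated by $T_{a_k}$, so it is trivial. Thus $T_{a_k}\in H$, a contradiction.

For the last statement, apply this to the preimages of the groups $\cU(Y)$. The image of $\Gamma$ preserves orientation because $\Gamma$ is perfect.
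\end{proof}

A continuous homomorphism from $\Gamma$ to a Polish group extends uniquely to a continuous homomorphism $\overline\rho$ on $\bG$. This gives access to torsion.

\begin{Lema}\label{NoFix}
Let $\rho:\Gamma\to\MCG(\Sigma)$ be continuous and nontrivial. Then $\Sigma$ has infinite genus, $\rho(\Gamma)$ fixes no curve and no puncture, and $\overline\rho(\bG)$ fixes no essential simple proper arc.
\end{Lema}
\begin{proof}
We first show that $\overline\rho(\bG)$ contains the alternating group $A_n$ for every $n\geq5$. Choose a locally finite family of disjoint handles $V_0,V_1,\dots$ such that every neighbourhood of every end contains one of them. Since $A_n$ has two generators, there is a regular $A_n$-cover $S'\to S$ that is connected over each $V_j$ with $j\geq1$ and trivial over the complement of these handles. Every connected subsurface containing such a $V_j$ has connected preimage. So the cover induces a homeomorphism between the spaces of ends, $S'$ has no planar ends, and the deck group fixes all ends. Identifying $S'$ with $S$ we get $A_n<\PMCG(S)$. As $A_n$ is perfect, $A_n<\bG$ by Theorem \ref{Known}(4).

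Suppose that $\overline\rho$ kills some $q\neq1$ in $A_n$. Take curves $a,b$ meeting once in a lift of $V_0$. Then $\rho(T_a)=\rho(T_{q(a)})$ commutes with $\rho(T_b)$, and the braid relation gives $\rho(T_a)=\rho(T_b)$. The same follows for all pairs of curves meeting once, so $\rho(\Gamma)$ is cyclic and hence trivial. Therefore $\overline\rho$ is injective on $A_n$.

By Remark \ref{NoNormal} the group $\MCG(\Sigma)$ is not discrete, so $\Sigma$ has infinite type. Realize $\overline\rho(A_n)$ by isometries as in Theorem \ref{Known}(3). If $\Sigma$ had finite genus, every $A_n$ would act faithfully on its end compactification, a fixed closed surface, which is impossible. Next, curves and essential proper arcs have unique geodesic representatives in this metric, and punctures are cusps. A finite group of orientation-preserving isometries that preserves a simple geodesic or a cusp is cyclic or dihedral. So $\overline\rho(\bG)$ fixes none of these objects. Stabilizers of curves and punctures are closed, so $\rho(\Gamma)$ fixes neither.
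\end{proof}

Given a continuous $\rho:\Gamma\to\MCG(\Sigma)$, we say that a principal piece $K\subset S$ \emph{controls} a piece $Y\subset\Sigma$ if $\rho(\Gamma(S\setminus K))\subset\cU(Y)$. Every piece is controlled by some $K$. For $g\in\Gamma$ we abbreviate $\rho(g)(Y)$ to $gY$.

\section{Universal mapping class groups}\label{Univ}

A Polish group is locally orderable if and only if some open subgroup $H$ acts on a countable linearly ordered set $X$, preserving the order, in such a way that the pointwise stabilizers $H_F$ of the finite sets $F\subset X$ form a neighbourhood basis of the identity. (The lexicographic product $X\times\mathbb{Q}$ is isomorphic to $\mathbb{Q}$.) The property passes to closed subgroups and to products with $\mathbb{Z}$.

\begin{Lema}\label{Orderable}
For every surface $S$, with or without planar ends, $\MCG^*(S)$ is locally orderable.
\end{Lema}
\begin{proof}
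Countable discrete groups are locally orderable, so assume that $S$ has infinite type. Give it a complete hyperbolic metric in which the punctures are cusps. Let $Y$ be a compact, connected, $\pi_1$-injective subsurface with nonabelian fundamental group, and take a base point in $Y$. Each $f\in\cU(Y)$ induces a unique automorphism $f_*$ of $\pi_1(S)$ that is the identity on $\pi_1(Y)$. Following Nielsen, let $f$ act on the attracting fixed points $\gamma^+$ of the hyperbolic elements by $\gamma^+\mapsto(f_*\gamma)^+$. This action preserves the cyclic order. It has a global fixed point, coming from $\pi_1(Y)$, so it preserves a linear order.

The stabilizer of $\gamma^+$ is $\{f:f_*\gamma=\gamma\}$. It contains $\cU(Y')$ whenever $Y'$ contains $Y$ and a loop representing $\gamma$, and it fixes the free homotopy class of $\gamma$. So the stabilizers of finite sets form a neighbourhood basis.
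\end{proof}

\begin{Lema}\label{Sum}
Let $\Sigma$ have infinite genus and self-similar space of ends $E$. There are surfaces $\Sigma_1,\Sigma_2,\dots$, each with one boundary circle, such that $\Sigma$ is obtained from $L$ by replacing a locally finite family of disjoint discs with copies of the $\Sigma_n$, in any way that uses each $\Sigma_n$ infinitely often.
\end{Lema}
\begin{proof}
By compactness there is an end $e$ all of whose neighbourhoods contain a clopen copy of $E$. It is nonplanar. Let $B$ be clopen with $e\notin B$, and let $N$ be an open neighbourhood of $e$. We claim that $N\setminus\{e\}$ contains a clopen copy of $B$. Take a clopen embedding $\phi:E\to N$. If $e\notin\phi(B)$ we are done. Otherwise $\phi(e)\neq e$, and every neighbourhood of $\phi(e)$ contains a copy of $E$.

Write $E\setminus\{e\}=\bigsqcup_nB_n$ with the $B_n$ clopen in $E$ and possibly empty, and put $\Omega=\bigsqcup_n\mathbb{N}\times B_n$. By the claim we can find infinitely many copies of each $B_n$, all disjoint and converging to $e$. Thus $E\setminus\{e\}\cong\Omega\sqcup R$ for some $R$. Then $\Omega\cong\mathbb{N}\times(\Omega\sqcup R)$, and so $\Omega\cong\Omega\sqcup R\cong E\setminus\{e\}$. Let $\Sigma_n$ have space of ends $B_n$. The surface described in the statement has the one-point compactification of $\Omega$ as its space of ends, so it is homeomorphic to $\Sigma$.
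\end{proof}

\begin{Lema}\label{Embed}
If $\Sigma$ is as in Lemma \ref{Sum}, every locally orderable Polish group $G$ is isomorphic to a closed subgroup of $\MCG(\Sigma)$.
\end{Lema}
\begin{proof}
Let $H<G$ and $X$ be as above. Replacing $G$ with $G\times\mathbb{Z}$, we may assume that the countable set $G/H$ is infinite. We place a plane at each point of $G/H$ and join these planes by tubes.

\smallskip\noindent\textbf{First part: the stabilizers of the tubes.} Say that a subgroup $J$ of a group $A$ is \emph{relatively convex} if $A/J$ has an $A$-invariant linear order. Then $J\cap A'$ is relatively convex in $A'$ for every $A'<A$. Lexicographic orders show that the relation is transitive, and that each $H_F$ is relatively convex in $H$.

Let $s_1,s_2,\dots$ represent the cosets other than $H$. Choose subgroups $H_n$ of the form $H_F$ that form a neighbourhood basis and satisfy $H_n\subset s_nHs_n^{-1}\cap s_n^{-1}Hs_n$. Consider the open subgroups
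$$J_n=H_n\cap s_nH_ns_n^{-1},\qquad J_n'=s_n^{-1}J_ns_n=H_n\cap s_n^{-1}H_ns_n.$$
The group $s_nH_ns_n^{-1}$ is relatively convex in $s_nHs_n^{-1}$, which contains $H_n$. So $J_n$ is relatively convex in $H_n$, and hence in $H$. By symmetry, so is $J_n'$. Therefore the countable $H$-set
$$I=\bigsqcup_{n\geq1}\bigl(H/J_n\sqcup H/J_n'\sqcup\{*_n\}\bigr),$$
in which the $*_n$ are fixed points, has an invariant linear order.

\smallskip\noindent\textbf{Second part: the surface.} Identify the ordered set $I\times\mathbb{Q}$ with the set of gaps of the Cantor set $C\subset[0,1]$. Then $H$ acts on $[0,1]$ by increasing homeomorphisms that are affine on the gaps. The action is continuous because the stabilizers of gaps are open. Acting on the first coordinate, $H$ acts on
$$P=\bigl((0,1)\times\mathbb{R}\bigr)\setminus\bigl(C\times[0,\infty)\bigr),$$
which is connected and simply connected, hence a plane. For $x\in I$, let $D_x$ be the product of the closed middle third of the gap $(x,0)$ with $[1,2]$. These discs are disjoint and locally finite in $P$. They are permuted by $H$, and the stabilizer of $x$ fixes $D_x$ pointwise. Remove their interiors to obtain $P^\circ$. Then $G\times_HP^\circ$ is a disjoint union of copies $P_v$ of $P^\circ$, indexed by $v\in G/H$.

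The circles $\partial D_{J_n}\subset P_H$ and $s_n(\partial D_{J_n'})\subset P_{s_nH}$ both have stabilizer $J_n$, which fixes them pointwise. Glue them, reversing orientation, into a circle $c_n$. Glue the surface $\Sigma_n$ of Lemma \ref{Sum} to $\partial D_{*_n}\subset P_H$, and let $H$ act on it trivially. Extend all gluings $G$-equivariantly. We obtain an oriented surface $\Sigma'$ with a continuous action of $G$, in which any two copies $P_v,P_w$ share a circle.

Suppose for a moment that every $\Sigma_n$ is a disc. A compact set meets only finitely many $P_v$, and the union of the remaining copies is connected. In each $P_v$ that it meets, the set lies in a compact subset with connected complement, and this complement is glued to some of the remaining copies. So the surface has one end. The circles $c_n$ do not separate, so it has infinite genus and equals $L$. In general, then, $\Sigma'\cong\Sigma$ by Lemma \ref{Sum}.

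\smallskip\noindent\textbf{Third part: the embedding.} The action gives a continuous homomorphism $G\to\MCG(\Sigma')$. Any two distinct translates of $c_n$ have connected complement, so they are not isotopic. Thus the stabilizer in $G$ of the isotopy class of $c_n$ is $J_n$. The $J_n$ form a neighbourhood basis, so the homomorphism is a topological embedding. Its image is closed because $G$ is Polish.
\end{proof}

For the converse we take $S=L$, whose principal pieces of genus at least three are exactly its handles.

\begin{Lema}\label{Displace}
Let $S=L$, let $\rho:\Gamma\to\MCG(\Sigma)$ be continuous and nontrivial, and let the handle $V$ control the piece $Y$. If $gV$ and $g'V$ are disjoint, then $gY$ and $g'Y$ can be made disjoint.
\end{Lema}
\begin{proof}
Fix curves that fill $Y$. Their images under $\rho(g)$ depend only on the embedding $g|_V$. By change of coordinates, $\Gamma$ acts transitively on ordered $n$-tuples of disjoint orientation-preserving embeddings of $V$. So if the lemma fails for one pair, it fails for all pairs, always with the same intersection numbers. Choose $g_1,\dots,g_n$ with the $g_iV$ pairwise disjoint. The span $W$ of the $g_iY$ is then connected, and $|\chi(W)|\leq cn^2$ with $c$ independent of $n$.

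The $g_iY$ are pairwise nonisotopic. Otherwise $gY=g'Y$ would hold for all disjoint pairs, hence for all $g,g'$. Then $\Gamma$ would preserve $Y$ and, by Remark \ref{NoNormal}, each of its boundary components, contradicting Lemma \ref{NoFix}.

The subgroup of $\Gamma$ that permutes the embeddings $g_i|_V$ maps onto the symmetric group on $n$ letters and preserves $W$. The kernel of this map acts trivially on $W$ by Lemma \ref{Span}. So the symmetric group embeds in $\MCG(\mathrm{int}\,W)$. Nielsen realization and the Hurwitz bound give $n!\leq42cn^2$, which is false for large $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Universal}}]
Lemmas \ref{Orderable} and \ref{Embed} give (1)$\Rightarrow$(2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is immediate. Assume (4) and put $S=L$. By Lemma \ref{Index} we have a continuous nontrivial $\rho:\Gamma\to\MCG(\Sigma)$, and $\Sigma$ has infinite genus by Lemma \ref{NoFix}.

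Given a finite clopen partition of $E=\Ends(\Sigma)$, choose a principal piece $Y$ whose complementary components refine it, and a handle $V$ that controls $Y$. The group $\Gamma(L\setminus V)$ preserves each component of $\Sigma\setminus Y$, and it is transitive on orientation-preserving embeddings of $V$ disjoint from $V$. So, by Lemma \ref{Displace}, all pieces $gY$ with $gV\cap V=\varnothing$ lie in a single component $O$. For such $g$ we also have $Y\subset gO$, whence $\Sigma\setminus gO\subset O$. If $B$ is the set of ends outside $O$, it follows that $B\cap gB=\varnothing$.

Choose $g_1,g_2,\dots$ so that $V,g_1V,g_2V,\dots$ are pairwise disjoint and leave every compact set. Then $B,g_1B,g_2B,\dots$ are pairwise disjoint. Let $Y'\supset Y$ be another principal piece, with corresponding data $V'\supset V$, $O'$ and $B'$. For large $n$ we can alter $g_n$ on the right by an element of $\Gamma(L\setminus V)$, which changes neither $g_nY$ nor $g_nB$, so that $g_nV'$ misses $V'$. Then $g_nY\subset O'$, so $O'\subset O$, and $g_nB\subset g_nB'$ consists of ends of $O'$. As $Y'$ runs through an exhaustion, the nested sets $O'$ define an end, and the sets $g_nB$ converge to it. By Remark \ref{Shift} we get $E\cong E\setminus B$, and $E\setminus B$ lies in one part of the partition.
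\end{proof}

\section{Rigidity}\label{Rigid}

Theorems \ref{Pure} and \ref{Countable} are both deduced from the following statement.

\begin{Teo}\label{Clopen}
Let $G<\MCG^*(S)$ be large and let $\rho:G\to\MCG^*(\Sigma)$ be a homomorphism that is nontrivial on $\Gamma$. If $\rho(\Gamma)$ preserves a nonempty proper clopen subset of $\Ends(\Sigma)$, then $\rho$ is induced by a homeomorphism.
\end{Teo}

The idea is to cut the image of each Dehn twist into two outer factors and a compactly supported one. The outer factors turn out to define new homomorphisms, and these are trivial by Lemma \ref{NoFix}. We first need a criterion to ensure that such cuts do not depend on choices.

\begin{Def}
Fix a principal piece $K\subset S$ with complementary components $U_1,\dots,U_m$. Let $g\in\Gamma$ and let $a$ be a nonseparating curve. The pair $(g,a)$ is \emph{admissible of type $i$} if $g^{-1}(a)$ can be isotoped into $U_i$.
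\end{Def}

By change of coordinates, every handle can be moved into any $U_i$ by an element of $\Gamma$. So each $a$ belongs to admissible pairs of every type. The next lemma is proved in the appendix.

\begin{Lema}\label{Indep}
Let $\omega$ be a map from the set of admissible pairs to a $\Gamma$-set, such that:
\begin{itemize}
\item[(a)] $\omega(hg,h(a))=h\,\omega(g,a)$ for all $h\in\Gamma$;
\item[(b)] $\omega(g,a)=\omega(g',a)$ whenever, for some choice of representatives, $a$ lies in an unbounded component of $S\setminus(gK\cup g'K)$.
\end{itemize}
Then $\omega(g,a)$ depends only on $a$ and on the type of $(g,a)$.
\end{Lema}

\begin{Lema}\label{Compact}
Let $\rho:\Gamma\to\MCG(\Sigma)$ be continuous and nontrivial. Suppose that it preserves both parts of a partition $\Ends(\Sigma)=E_-\sqcup E_+$ into nonempty clopen sets. Then $\rho(\Gamma)\subset\MCG_c(\Sigma)$.
\end{Lema}
\begin{proof}
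Write $t_a=\rho(T_a)$. As $\Sigma$ has infinite genus, it has a principal piece $Y$ with exactly two complementary components $Y^-$ and $Y^+$, whose sets of ends are $E_-$ and $E_+$. Let $K$ control $Y$.

\smallskip\noindent\textbf{First part: the definition of $t_a^+$.} For $g\in\Gamma$ and $f\in\cU(gY)$, represent $f$ by a homeomorphism that is the identity on $gY$. Let $p_g(f)$ be the class that agrees with it on $gY^+$ and is the identity elsewhere. Two such representatives are isotopic relative to $gY$, so $p_g$ is a well-defined endomorphism of $\cU(gY)$.

If $f$ lies in several groups $\cU(g_jY)$, Lemma \ref{Span} lets us represent it by a homeomorphism that is the identity on the span $W$ of the $g_jY$. Then $p_{g_j}(f)$ is its restriction to a union of components of $\Sigma\setminus W$, extended by the identity. Hence the $p_{g_j}$ preserve $\bigcap_j\cU(g_jY)$ and commute on it. Adding a piece to the span gives in the same way
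\begin{equation}\label{keep}
p_g\bigl(\cU(gY)\cap\cU(Y')\bigr)\subset\cU(Y')\quad\text{for every piece }Y'.
\end{equation}
Since $\rho(\Gamma)$ preserves $E_\pm$, an unbounded component of $\Sigma\setminus W$ lies either in all the $g_jY^+$ or in all the $g_jY^-$.

If $(g,a)$ is admissible, then $t_a\in\cU(gY)$. We apply Lemma \ref{Indep} to $\omega(g,a)=p_g(t_a)$, with $\Gamma$ acting by conjugation through $\rho$. Condition (a) is clear. For (b), let $U$ be the unbounded component that contains $a$. Let $\widehat W$ be the span of $gY$ and $g'Y$ together with its bounded complementary components. The group $\Gamma(U)$ preserves $gY$ and $g'Y$, hence $\widehat W$. So $\Gamma(U)\cap\rho^{-1}(\cU(\widehat W))$ is an open normal subgroup of $\Gamma(U)$. By Remark \ref{NoNormal} it is all of $\Gamma(U)$, and $t_a\in\cU(\widehat W)$. The sets $gY^+$ and $g'Y^+$ agree outside $\widehat W$, so $p_g(t_a)=p_{g'}(t_a)$.

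Now choose admissible pairs $(g_i,a)$ of type $i$ for $i=1,\dots,m$, and define
$$t_a^+=p_{g_1}\circ\dots\circ p_{g_m}(t_a),\qquad t_a'=(t_a^+)^{-1}t_a.$$
Because the operators commute, we may change the $g_i$ one at a time without changing $t_a^+$. So $t_a^+$ depends only on $a$, and
\begin{equation}\label{equiv}
t^+_{h(a)}=\rho(h)\,t_a^+\,\rho(h)^{-1}\quad\text{for all }h\in\Gamma.
\end{equation}
The class $t_a^+$ is represented by the restriction of $t_a$ to those components of $\Sigma\setminus W$ that lie in every $g_iY^+$. Thus $t_a^+$ is the identity near $E_-$, and $t_a'$ is the identity near $E_+$.

\smallskip\noindent\textbf{Second part: $T_a\mapsto t_a^+$ extends to a homomorphism.} If $V$ is a handle, we can choose the $g_i$ with $g_i^{-1}V\subset U_i$. The formulas above then define two homomorphisms on $\Gamma(V)$, which send $T_a$ to $t_a^+$ and to $t_a'$ for every nonseparating $a\subset V$. Their images commute, being supported on disjoint unions of components of $\Sigma\setminus W$.

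We claim that $t_a^+$ commutes with $t_b'$ for all $a,b\in\cA$. If $a\cup b$ does not separate $S$, it lies in a handle and the claim follows. Otherwise $a$ and $b$ are disjoint, and some component $R$ of $S\setminus(a\cup b)$ has infinite genus. In the closure of $R$ choose a four-holed sphere $Q$ that has $b$ as a boundary curve, with $R\setminus Q$ connected. Then $S\setminus Q$ is connected, so $Q$ lies in a handle. A lantern relation in $Q$ expresses $t_b'$ as a product of six elements $(t_d')^{\pm1}$. None of these curves $d$ separates $R$, so $a\cup d$ does not separate $S$, and $t_d'$ commutes with $t_a^+$. The claim is proved.

So the groups $A=\langle t_a^+:a\in\cA\rangle$ and $A'=\langle t_a':a\in\cA\rangle$ commute, and $\rho(\Gamma)\subset AA'$. Let $z\in A\cap A'$. It commutes with $\rho(\Gamma)$. It is trivial near $E_-$ and near $E_+$, so it is compactly supported by the Alexander method. If $z\neq1$, its canonical reduction system \cite{BLM} is a nonempty finite set of curves preserved by $\rho(\Gamma)$. By Remark \ref{NoNormal} each of these curves is fixed, contradicting Lemma \ref{NoFix}. Hence $AA'=A\times A'$, and projection gives a homomorphism $\rho^+:\Gamma\to A$. By \eqref{equiv} we have $\rho^+(T_a)=t_a^+$ for \emph{every} nonseparating curve $a$.

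\smallskip\noindent\textbf{Third part: $\rho^+$ is trivial.} Suppose that $K'$ controls a piece $Y'$. The group $\Gamma(S\setminus K')$ is generated by nonseparating twists, and $\rho^+$ sends these into $\cU(Y')$ by \eqref{keep}. So $\rho^+$ is continuous.

If $a$ is disjoint from $K$, we may take one of the $g_i$ to be $1$, so $t_a^+$ is the identity on $Y^-$. This covers all but finitely many $a\in\cA$, and each remaining $t_a^+$ is the identity on some neighbourhood of $E_-$. Thus $\rho^+(\Gamma)$ fixes a curve close to $E_-$, unless $E_-$ is a single puncture, in which case it fixes that puncture. By Lemma \ref{NoFix}, $\rho^+$ is trivial.

We have shown that the restriction of $t_a$ to the components of $\Sigma\setminus W$ lying in every $g_iY^+$ is a trivial mapping class. Exchanging $E_-$ and $E_+$, the same holds for the components lying in every $g_iY^-$. All other components are bounded, so $t_a\in\MCG_c(\Sigma)$.
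\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Clopen}}]
By Lemmas \ref{Index}, \ref{NoFix} and \ref{Compact}, the restriction $\rho|_\Gamma$ is continuous, $\Sigma$ has infinite genus, and $\rho(\Gamma)\subset\MCG_c(\Sigma)$.

Suppose that $\Sigma$ has a planar end. Cut off a planar neighbourhood of it by a single curve, and fill in all the other ends of this neighbourhood. We get a surface $\Sigma'\supset\Sigma$ with a puncture. Extension by the identity gives a homomorphism $\MCG_c(\Sigma)\to\MCG_c(\Sigma')$, which is continuous because compact subsurfaces of $\Sigma'$ can be isotoped into $\Sigma$. Its composition with $\rho$ fixes the puncture, so it is trivial by Lemma \ref{NoFix}. On the other hand, a finitely generated subgroup of the kernel is supported on a finite-type subsurface, and it dies when some boundary components and punctures of that subsurface are filled in. By the Birman exact sequence it is an iterated extension of free groups, so it is not perfect unless it is trivial. Hence $\rho$ kills $\Gamma(V)$ for every handle $V$, a contradiction.

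So $\Sigma$ has no planar ends. By Lemma \ref{NoFix}, Theorem \ref{Known}(2) applies to the continuous extension of $\rho|_\Gamma$. It gives a homeomorphism $\varphi:S\to\Sigma$ with $\rho(f)=\varphi f\varphi^{-1}$ for $f\in\Gamma$. Let $g\in G$. Since $\Gamma$ is normal in $G$, the class $(\varphi g\varphi^{-1})^{-1}\rho(g)$ commutes with every Dehn twist of $\Sigma$. It therefore fixes every curve, and it is trivial by the Alexander method.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Pure}}]
If the homomorphism is nontrivial on $\Gamma$, then $\Sigma$ has infinite genus by Lemmas \ref{Index} and \ref{NoFix}. Not being $L$, it has at least two ends. All sets of ends are invariant under $\PMCG(\Sigma)$, so Theorem \ref{Clopen} applies.
\end{proof}

For Theorem \ref{Countable} we must produce an invariant clopen set. We use a discrete analogue of the argument in Lemma \ref{Compact}.

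\begin{Lema}\label{Transfix}
Let $\Gamma$ act on a set $X$ with open stabilizers. Let $D\subset X$ have open stabilizer, and suppose that $D\sd gD$ is finite for all $g\in\Gamma$. Then $D$ differs from a $\Gamma$-invariant set by a finite set.
\end{Lema}
\begin{proof}
Choose $K$ so that $\Gamma(S\setminus K)$ preserves $D$. Let $X_a$ be the set of points moved by $T_a$, and put $\omega(g,a)=gD\cap X_a$. If $a$ lies in an unbounded component $U$ of $S\setminus(gK\cup g'K)$, then $\Gamma(U)$ preserves the finite set $gD\sd g'D$. By Remark \ref{NoNormal} it fixes this set pointwise, so the set misses $X_a$. Thus Lemma \ref{Indep} applies, and $\omega(g,a)$ is a set $D_i(a)$ that depends only on $a$ and the type $i$. In particular $D_i(a)$ is invariant under $\Gamma(S\setminus a)$.

The finite set $D_i(a)\sd D_j(a)$ is fixed pointwise by $\Gamma(S\setminus a)$, hence by $T_a$. As it is contained in $X_a$, it is empty. So we may write $D(a)$ for $D_i(a)$.

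Let $D^*=\bigcup_{a\in\cA}D(a)$ and $a,b\in\cA$. If $i(a,b)=0$, then $T_b$ preserves $D(a)$. If $i(a,b)=1$, some $g$ is admissible for both curves. Then the points of $D(a)$ moved by $T_b$ belong to $D(b)$, which $T_b$ preserves. Hence $D^*$ is $\Gamma$-invariant.

Each $D(a)$ differs from $D\cap X_a$ by a finite set, and the two are equal when $a$ is disjoint from $K$. So $D^*$ differs by a finite set from $D\setminus X^\Gamma$, where $X^\Gamma$ is the set of fixed points. The set $D^*\cup(D\cap X^\Gamma)$ is as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Countable}}]
Suppose that $\rho$ is nontrivial on $\Gamma$. Then $\Sigma$ has infinite genus, so $E=\Ends(\Sigma)$ is not self-similar. There are countably many ends and clopen sets of ends, so all their stabilizers in $\Gamma$ are open by Lemma \ref{Index}. Below, rank means Cantor--Bendixson rank. A nonempty closed invariant subset of $E$ has a finite nonempty Cantor--Bendixson derivative. By Remark \ref{NoNormal} it therefore contains a fixed end.

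Assume that there is only one fixed end $e$. Then every other orbit accumulates at $e$. We claim that every clopen set $B$ not containing $e$ has a clopen copy in $N\setminus\{e\}$, for every neighbourhood $N$ of $e$. Indeed, small neighbourhoods of the finitely many points of maximal rank in $B$ can be moved disjointly into $N\setminus\{e\}$. By induction on the rank, the rest of $B$ has a copy in a smaller neighbourhood. Taking $N$ clopen and $B=E\setminus N$, Remark \ref{Shift} gives $N\cong E$. So $E$ is self-similar, a contradiction.

Thus there are two fixed ends $e_-\neq e_+$. Suppose that no clopen set containing $e_-$ but not $e_+$ is invariant. For each such set $B$, the union $\bigcup_{a\in\cA}\bigl(B\sd\rho(T_a)B\bigr)$ has finitely many nonempty terms. So it is compact and nonempty, and its points have a maximal rank $\beta$, attained finitely many times. Choose $B$ with $\beta$ as small as possible.

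Let $X$ be the set of ends of rank exactly $\beta$. By Lemma \ref{Transfix} there is a finite set $F\subset X$ such that $(B\cap X)\sd F$ is invariant. We may assume that $F$ contains no fixed end. Choose a clopen set $N$ that avoids $e_\pm$ and whose points of rank at least $\beta$ are exactly those of $F$. Then the points of rank at least $\beta$ in $B\sd N$ form an invariant set, contradicting the choice of $B$. Hence an invariant clopen set separates $e_-$ from $e_+$, and Theorem \ref{Clopen} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{CoHopf}}]
If $\Sigma$ has infinite genus and is self-similar, then $\MCG(\Sigma)\times\mathbb{Z}$ embeds in $\MCG(\Sigma)$ by Theorem \ref{Universal}, so $\MCG(\Sigma)$ is not co-Hopfian. Moreover, $\PMCG(L)=\MCG(L)$ contains a copy of $\PMCG(S)$. On the other hand, an injective homomorphism is nontrivial on $\Gamma$, and an endomorphism of $\PMCG(S)$ or $\MCG(S)$ induced by a homeomorphism is onto. So (1) follows from Theorem \ref{Pure}. Part (2) follows from Theorem \ref{Countable}, because a countable compact space is self-similar exactly when it has a single point of maximal rank, by the Mazurkiewicz--Sierpi\'nski classification.
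\end{proof}

\appendix
\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{Span}}]
Each $Y_i$ can be isotoped into $W$, which gives one inclusion. Conversely, let $f\in\bigcap_i\cU(Y_i)$. It fixes the isotopy class of each curve used to define $W$, so it has a representative that preserves each component $W_0$ of $W$. These curves fill $W_0$, so by the Alexander method $f$ induces an element of finite order in $\MCG(\mathrm{int}\,W_0)$. Represent this element by an isometry of a hyperbolic metric.

The component $W_0$ contains some $Y_i$, and $Y_i$ contains two curves meeting once. The isometry preserves their geodesic representatives and the orientations of these. So it fixes their intersection point and a tangent vector there, and it is the identity. Thus $f$ is trivial on $W_0$ up to boundary twists, which can be pushed out of $W$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Indep}}]
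By (a) it is enough to compare two admissible pairs $(1,a)$ and $(g,a)$ of the same type $i$. Put $U=U_i$. The group $\Gamma(U)$ is transitive on oriented nonseparating curves of $U$, so there is $k\in\Gamma(U)$ such that $h=gk$ fixes $a$ with its orientation. Then $h\in\Gamma(S\setminus a)$. Since $hK=gK$, conditions (b) and (a) give $\omega(g,a)=\omega(h,a)=h\,\omega(1,a)$. It remains to show that $\Gamma(S\setminus a)$ fixes $\omega(1,a)$.

By (a) and (b), this element is fixed by $\Gamma(U\setminus a)$. It is also fixed by $\Gamma(S\setminus(a\cup r))$ for every proper ray $r\subset U$ starting on $a$: if $f$ belongs to this group, then $K\cup fK$ misses the unbounded connected set $a\cup r$. We show that these subgroups generate $\Gamma(S\setminus a)$.

Cut $S$ along $a$, call the new boundary circles $a_1$ and $a_2$, and cap $a_1$ with a disc. Let $r_1\subset U$ be a simple proper ray starting on $a_1$. The disc together with $r_1$ can be pushed off any compact set. So every compactly supported class of the capped surface has a representative supported away from the disc and $r_1$. By the Birman exact sequence, $\Gamma(S\setminus a)$ is therefore generated by $\Gamma(S\setminus(a\cup r_1))$, the twist $T_a$, and the pushes of $a_1$ along loops generating the fundamental group of the capped surface.

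Fix an arc $\alpha\subset U$ from $a_1$ to $\partial U$. We may take each generating loop to lie either in $U$ or in $\alpha\cup(S\setminus U)$. Pushes along loops of the first kind, as well as $T_a$, lie in $\Gamma(U\setminus a)$. Pushes along loops of the second kind lie in $\Gamma(S\setminus(a\cup r_2))$, where $r_2\subset U$ is a proper ray that starts on $a_2$ and is disjoint from $\alpha$.
\end{proof}

\end{document}
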